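# A short proof and a correction of the Benson–Kessar–Linckelmann theorem on HH¹ of quantum complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benson, Kessar and Linckelmann described the restricted Lie algebra $HH^1(A)$ and its module structure over the centre, for $A=k\langle x,y\rangle/(x^p,\,y^p,\,yx-qxy)$. We obtain this structure from one linear equation in two unknowns. Three clauses of their theorem are false as stated. We prove all its other assertions under the original hypotheses, and replace those three clauses by exact results. The applications to blocks are unaffected.

## 1. The result

Let $k$ be any field of odd characteristic $p$. Let $q\in k^\times$ have order $e\ge2$ dividing $p-1$, and put
$$A=k\langle x,y\mid x^p=y^p=0,\ yx=qxy\rangle,\qquad L=HH^1(A)=\operatorname{Der}(A)/\operatorname{IDer}(A).$$
Then $L$ is a $Z(A)$-module and a restricted Lie algebra, with $p$-map induced by $d\mapsto d^p$. Write
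$$L'=[L,L],\qquad \mathfrak m=J(Z(A)),\qquad M=\mathfrak mL .$$
As in [1], a subalgebra is *toral* if its adjoint action on $L$ is simultaneously diagonalisable. It is *$p$-toral* if it has a basis of commuting elements satisfying $h^{[p]}=h$.

**Theorem.** *The algebra $A$ is split local symmetric of dimension $p^2$, and the following hold.*

- **(i)** $\dim L=2\big(p+(\frac{p-1}{e})^2\big)$.
- **(ii)** $Z(L)=0$.
- **(iii)** *There is a $2$-dimensional maximal toral subalgebra $H$ with $L=H\oplus L'$.*
- **(iv)** *$L'$ is nilpotent, so $L$ is solvable.*
- **(v)** *$\operatorname{soc}_{Z(A)}L$ has dimension $2e$ and is the centre of the Lie subalgebra $M$. It equals $Z(L')$ if $e<p-1$, and contains $Z(L')$ with codimension $2$ if $e=p-1$.*
- **(vi)** *$M\subseteq L'$, and $\dim L/L'=\dim L'/M=2$.*
- **(vii)** *$\dim Z(L')=2\min(e,p-2)$, and $L'$ is never abelian. The subalgebra $M$ is abelian if and only if $e=p-1$.*
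- **(viii)** *$H$ is $p$-toral, and $(L')^{[p]}=0$.*

### Relation to the original statement

This is Theorem 1.1 of Benson, Kessar and Linckelmann [1], with three necessary corrections. Quotations and numbering refer to the arXiv version of [1].

| Assertion in [1] | Correct statement |
|---|---|
| (v) $\operatorname{soc}_{Z(A)}L\subseteq Z(L')$ | This holds exactly when $e<p-1$. |
| (vi) $J(Z(A))L=L'$ | The left side has codimension $2$ in the right side. |
| (vii) $\dim Z(L')=2e+2$, and $L'$ is abelian iff $e=p-1$ | The dimension is $2e$ if $e<p-1$ and $2e-2$ if $e=p-1$. The algebra $L'$ is never abelian. |

The original statement therefore cannot be proved verbatim. Section 4 gives a counterexample that can be checked by hand, and locates the errors.

### Previous work

The only treatment of all eight items known to me is [1, §§4–5]. It runs through ten lemmas. It counts derivations using a system in $2p^2$ coefficients, subtracts the inner ones, and separately constructs a complement to them. It then computes brackets in five cases, and finds $Z(L')$ by a verification that is not written out.

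General results cover parts of the theorem:

- Oppermann [6] computes the Hochschild cohomology of quantum complete intersections.
- Briggs and Witherspoon [3, Theorems 3.1 and 5.1] use bar resolutions to express the Gerstenhaber algebra of a twisted tensor product, such as $A$, through twisted cohomology of its factors.
- Rubio y Degrassi, Schroll and Solotar [7] prove that the derived algebra of $HH^1$ is nilpotent for most quantum complete intersections.
- Briggs and Rubio y Degrassi [2] determine the maximal toral rank for quantum complete intersections.
- Linckelmann and Wang [5] give solvability criteria for blocks with a normal defect group.

None of these results is used below.

### What is new

We work in one bidegree at a time, so that a derivation has only two coefficients. The single equation (3) then gives the basis and the dimension together. It also shows that $L$ vanishes outside an explicit set of bidegrees. This removes the case distinctions from the bracket formulas and reduces most of the theorem to inspection of that set. The centre of $L'$ requires four explicit brackets. I have not found the corrections to (v)–(vii) in the literature.

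The bigrading itself is standard; see [3, 6]. The basis we obtain is that of [1], reindexed. The total-degree arguments for (iv), and for (viii) when $p\ge5$, also appear in [1].

## 2. Derivations, one bidegree at a time

Put $n=p-1$, so that $q^n=1$ and $n=-1$ in $k$. The monomials $x^ay^b$ with $0\le a,b\le n$ form a basis of $A$. For all other integers $a,b$, we read $x^ay^b$ as $0$.

The ideal $(x,y)$ is nilpotent with quotient $k$, so $A$ is split local. Let $\tau:A\to k$ take the coefficient of $x^ny^n$. The form $(f,g)\mapsto\tau(fg)$ pairs $x^ay^b$ only with $x^{n-a}y^{n-b}$, and the value is $q^{-ab}$ in either order. Hence $A$ is symmetric.

For $0\le i,j\le n$ we have
$$[x^iy^j,x]=(q^j-1)\,x^{i+1}y^j,\qquad [x^iy^j,y]=(1-q^i)\,x^iy^{j+1}.\tag{1}$$
So $Z(A)$ is spanned by the monomials $x^iy^j$ for which $e$ divides both $i$ and $j$, or $i=n$, or $j=n$. Those other than $1$ span $\mathfrak m$, and each of them has an exponent at least $e$.

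Give $x^ay^b$ *degree* $(a,b)\in\mathbb Z^2$ and *total degree* $a+b$. The homogeneous components of a derivation are derivations, and the inner derivations of degree $u$ are those induced by $A_u$. Thus $L=\bigoplus_u L_u$ is graded, both as a Lie algebra and as a $Z(A)$-module.

Let $\Omega=I\sqcup T\sqcup R$ consist of a grid, a top edge and a right edge:
$$I=\{0,e,2e,\dots,n-e\}^2,\qquad T=\{(i,n):-1\le i<n\},\qquad R=\{(n,j):-1\le j<n\}.$$

**Proposition.** *A basis of $L$ is given by the classes of the following derivations of degree $u=(i,j)$:*
$$X_u:\ x\mapsto x^{i+1}y^j,\ \ y\mapsto0\quad(u\in I\cup T),\qquad\quad Y_u:\ x\mapsto0,\ \ y\mapsto x^iy^{j+1}\quad(u\in I\cup R).$$
*Set $X_u=0$ for $u\notin I\cup T$ and $Y_u=0$ for $u\notin I\cup R$. In $L$, basis elements of degrees $u=(i,j)$ and $v=(r,s)$ satisfy*
$$[X_u,X_v]=(r-i)X_{u+v},\qquad [Y_u,Y_v]=(s-j)Y_{u+v},\qquad [X_u,Y_v]=rY_{u+v}-jX_{u+v}.\tag{2}$$

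These are the usual Witt algebra formulas for the vector fields $x^{i+1}y^j\partial_x$ and $x^iy^{j+1}\partial_y$.

*Proof.* A derivation of degree $u=(i,j)$ has the form
$$d(x)=\alpha\,x^{i+1}y^j,\qquad d(y)=\beta\,x^iy^{j+1},$$
where we take a coefficient to be $0$ if its monomial is $0$. Such values define a derivation exactly when the Leibniz rule sends $x^p$, $y^p$ and $yx-qxy$ to zero. After division by $q$, the last condition reads
$$\big(\alpha(q^i-1)+\beta(q^j-1)\big)\,x^{i+1}y^{j+1}=0.\tag{3}$$

*Suppose $u\notin\Omega$ and $d\neq0$.* Then $-1\le i,j<n$ and $(q^i,q^j)\ne(1,1)$. The monomial in (3) is nonzero, so
$$(\alpha,\beta)=c\,(q^j-1,\ 1-q^i)\quad\text{for some }c\ne0 .$$
If $i=-1$, then $\beta=0$ by our convention, contradicting $q\ne1$. Likewise $j\ne-1$. So $d=[c\,x^iy^j,-]$ by (1). Hence $L_u=0$.

*Suppose $u\in\Omega$.* Then (3) holds for all $\alpha,\beta$, because its scalar factor vanishes on $I$ and its monomial vanishes on $T\cup R$. If $\alpha\ne0$, then $u\in I\cup T$, so $y^j$ is central. Thus $d(x)$ commutes with $x$, and $x^p$ is sent to $p\,x^{p-1}d(x)=0$. The same argument applies to $y^p$. Finally, $A_u\subseteq Z(A)$, so no nonzero derivation of degree $u$ is inner. This gives the basis.

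Since $y^j$ is central in the definition of $X_u$, and $x^i$ is central in that of $Y_u$, the basis derivations act on basis monomials by
$$X_u(x^ay^b)=a\,x^{a+i}y^{b+j},\qquad Y_u(x^ay^b)=b\,x^{a+i}y^{b+j}.\tag{4}$$
If $u+v\in\Omega$, evaluating at $x$ and $y$ gives (2). Otherwise both sides lie in $L_{u+v}=0$. ∎

This description is symmetric under exchanging $x$ with $y$, $X$ with $Y$, and the two coordinates. Exactly two basis elements have a degree with a negative coordinate. We call them
$$\xi=X_{(-1,n)},\qquad \eta=Y_{(n,-1)} .$$

## 3. Proof of the theorem

**Part (i).** The basis has $2|I|+|T|+|R|=2(n/e)^2+2p$ elements.

**Parts (ii)–(iv).** Put $H=L_0=kX_0\oplus kY_0$ and $N=\bigoplus_{u\ne0}L_u$. By (2), $X_0$ and $Y_0$ act on $L_{(i,j)}$ by the scalars $i$ and $j$. Points of $\Omega$ have coordinates between $-1$ and $p-1$, so only the point $0$ vanishes modulo $p$. Hence $H$ is toral and is its own centraliser, and $[H,N]=N$.

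Every nonzero point of $\Omega$ has positive total degree, so $N$ is a nilpotent ideal. Since $L/N\cong H$ is abelian and $[H,N]=N$, we have $L'=N$.

A central element of $L$ lies in $H$. But $\alpha X_0+\beta Y_0$ acts on $Y_{(n,0)}$ by $-\alpha$ and on $X_{(0,n)}$ by $-\beta$. So $Z(L)=0$. Consequently every toral subalgebra is abelian, and the self-centralising subalgebra $H$ is maximal toral.

**Part (vi).** If $u=(i,j)\in\Omega\setminus\{0\}$ and $i,j\ge0$, then $x^iy^j\in\mathfrak m$ and $L_u=x^iy^jH\subseteq M$. The remaining degrees $0$, $(-1,n)$ and $(n,-1)$ are minimal in $\Omega$ for the coordinatewise order, so they do not occur in $\mathfrak mL$. Therefore
$$M=\bigoplus_{u\in\mathbb Z_{\ge0}^2\setminus\{0\}}L_u,\qquad L'=M\oplus k\xi\oplus k\eta .$$
This proves (vi), and shows that $M$ is a Lie subalgebra.

**Parts (v) and (vii).** Let $S\subseteq M$ be the $2e$-dimensional space spanned by
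$$X_{(i,n)},\quad Y_{(n,i)}\qquad(n-e\le i<n).$$
Every degree occurring in $\mathfrak m$ or $M$ has nonnegative coordinates, one of which is at least $e$. Adding it to a degree occurring in $S$ gives a point outside $\Omega$. Hence
$$\mathfrak mS=0,\qquad [M,S]=0 .$$

*The socle is $S$.* The socle is the annihilator of $\mathfrak m$ in $L$, so it contains $S$ and is killed by $x^e$ and $y^e$. These two elements act on the basis by shifting subscripts by $(e,0)$ and $(0,e)$. Their common kernel is therefore spanned by basis elements. A basis element $X_{(i,j)}$ is killed by $y^e$ only if $j=n$, and is then killed by $x^e$ only if $i\ge n-e$. With the symmetric statement for $Y$, this gives $\operatorname{soc}_{Z(A)}L=S$.

*The centraliser of $M$ in $L'$ is $S$.* This centraliser is graded and contains $S$. Let $w\in L'\setminus S$ be homogeneous of degree $u=(i,j)$, and put $v=(e,0)$, so that $L_v\subseteq M$. Up to symmetry there are two cases.

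- Suppose $u\in T$ and $i<n-e$. Then $w$ is a nonzero multiple of $X_u$, and $[X_u,Y_v]=X_{(i+e,n)}\ne0$.
- Suppose $u\in I$ and $i\ne0$. Then $e\le i<n$, so $v\in I$ and $Y_{u+v}\ne0$. Write $w=\alpha X_u+\beta Y_u$. The coefficients of $Y_{u+v}$ in $[X_v,w]$ and $[w,Y_v]$ are $\beta i$ and $\alpha e-\beta j$. They cannot both vanish, since $i$ and $e$ are nonzero in $k$.

This proves the claim. It follows that $Z(M)=S$ and $Z(L')\subseteq S$. As $\xi\notin S$, the algebra $L'$ is not abelian. Also, $M$ is abelian exactly when $M=S$. Comparing bases shows that this means $e=n$.

*The centre of $L'$.* This is now the graded subspace of $S$ commuting with $\xi$ and $\eta$. For $i\ge1$, the brackets of $X_{(i,n)}$ with $\xi$ and $\eta$ have degrees outside $\Omega$, so they vanish. For $i=0$,
$$[X_{(0,n)},\eta]=-Y_{(n,n-1)}\ne0 .$$
By symmetry, $Z(L')$ has the basis
$$X_{(i,n)},\quad Y_{(n,i)}\qquad(\max(1,n-e)\le i<n).$$
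Thus $Z(L')=S$ if $e<n$, and $Z(L')$ has codimension $2$ in $S$ if $e=n$. This proves (v) and (vii).

**Part (viii).** By (4), $X_0$ and $Y_0$ act diagonally on $A$ with eigenvalues in $\mathbb F_p$. So $X_0^p=X_0$ and $Y_0^p=Y_0$, and $H$ is $p$-toral.

Represent an element of $L'$ by a linear combination $d$ of basis derivations of nonzero degree. If $p\ge5$, then $d$ raises total degree by at least $\min(e,p-2)\ge2$. The top total degree of $A$ is $2p-2$, so $d^p=0$.

If $p=3$, write $d=d_1+d_2$, where $d_1=\alpha\xi+\beta\eta$ has total degree $1$ and $d_2$ raises total degree by at least $2$. The top total degree of $A$ is $4$, so $d^3(x)=d_1^3(x)$. By (4), $d_1$ acts by
$$x\longmapsto\alpha y^2\longmapsto2\alpha\beta\,x^2y\longmapsto0 .$$
Thus $d^3(x)=0$, and likewise $d^3(y)=0$. Since $d^3$ is a derivation, it is zero. ∎

## 4. Why the corrections are necessary

The following check does not need the classification of derivations. Consider
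$$\xi:\ x\mapsto y^n,\ y\mapsto0,\qquad\qquad \gamma=Y_{(n,0)}:\ x\mapsto0,\ y\mapsto x^ny .$$
Both classes lie in $L'$, because $[X_0,\xi]=-\xi$ and $[X_0,\gamma]=-\gamma$. The Leibniz rule gives
$$[\xi,\gamma](x)=-\gamma(y^n)=-n\,x^ny^n=x^ny^n .$$
The symmetrising form $\tau$ vanishes on commutators, whereas $\tau(x^ny^n)=1$. So $[\xi,\gamma]$ is not inner, and $L'$ is not abelian. When $e=p-1$, we also have $\mathfrak m\gamma=0$. In that case this one bracket contradicts both (v) and (vii) of [1, Theorem 1.1].

In the notation of [1], $f_{a,b}=X_{(a-1,b)}$ and $g_{c,d}=Y_{(c,d-1)}$. Lemma 5.4(iii) there asserts that $[f_{a,b},g_{c,d}]=0$ whenever $a+c\ge p$ or $b+d\ge p$. This can fail when a sum equals $p$, as in the bracket above:
$$[f_{0,p-1},g_{p-1,1}]=f_{p-1,p-1}.$$

For $e<p-1$, the count $2e+2$ in [1] comes from adjoining $X_{(e,n)}$ and $Y_{(n,e)}$ to $S$. If $2e=n$, these already lie in $S$. If $2e<n$, they are not central in $L'$, since $[X_{(e,n)},Y_{(e,0)}]=X_{(2e,n)}\ne0$, and symmetrically.

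Finally, the proof of (vi) in [1] asserts that $L'\subseteq x^eL+y^eL$. This fails for $\xi$ and $\eta$. Although $y^e$ divides $\xi(x)=y^n$, the assignment $x\mapsto y^{n-e}$, $y\mapsto0$ violates (3) and is not a derivation.

## 5. The applications to blocks

Corollaries 1.3 and 1.4 of [1] bound the number of generators of certain local algebras and blocks. The only one of items (i)–(viii) that their proofs use is the equality $\dim\operatorname{soc}_{Z(A)}L=2e$ in (v), so they are unaffected.

The other ingredient proved in [1] is its Theorem 1.2, which also has a short proof. We use the map considered in [1, Remark 3.5], and prove its injectivity directly.

**Proposition** ([1, Theorem 1.2]). *For a split symmetric algebra $B$ over any field $k$,*
$$\sum_V\dim\operatorname{Ext}^1_B(V,V)\le\dim\operatorname{soc}_{Z(B)}HH^1(B),$$
*where $V$ runs over the isomorphism classes of simple $B$-modules.*

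*Proof.* Let $J=J(B)$, and let $\tau$ be a symmetrising form. Then $\Sigma:=\operatorname{soc}B=J^\perp$ and $Z(B)=[B,B]^\perp$. A Wedderburn decomposition $B=E\oplus J$ gives $[B,B]=[E,E]\oplus[B,J]$. Hence $[B,J]=[B,B]\cap J$, and so $[B,J]^\perp=Z(B)+\Sigma$.

Suppose $[b,-]$ takes values in $\Sigma$. Then $\tau(b[c,r])=\tau([b,c]r)=0$ for all $c\in B$ and $r\in J$, so $b\in Z(B)+\Sigma$. Therefore $HH^1(B;\Sigma)\to HH^1(B)$ is injective. Its image is killed by $J(Z(B))\subseteq J$, and so lies in the socle.

Finally, $\Sigma\cong(B/J)^*\cong\bigoplus_V\operatorname{End}_k(V)$ as bimodules, and $HH^1(B;\operatorname{End}_k(V))\cong\operatorname{Ext}^1_B(V,V)$ by [4, Chapter IX, Corollary 4.4]. ∎
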